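\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{NN}[thm]{}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\CA}{$C^*$-algebra}

\title{Localizing the Elliott Conjecture at the Jiang--Su Algebra:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Winter, Lin and Niu: unital separable
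simple amenable \CA s which satisfy the UCT, and whose tensor products with
UHF-algebras have tracial rank zero, are determined up to $\cZ$-stable
isomorphism by their ordered $K$-theory and the class of the unit. We deduce
it from the classification in tracial rank zero and the homotopy lemma for two
almost commuting unitaries. No mapping tori, $KK$-lifting or asymptotic
uniqueness theorems are used, and the torsion in $K$-theory is arbitrary.
\end{abstract}

\section{Introduction}

In \cite{W}, Winter showed how to assemble an isomorphism
$A\otimes\cZ\cong B\otimes\cZ$ from two isomorphisms
$A\otimes M_\p\cong B\otimes M_\p$ and $A\otimes M_\q\cong B\otimes M_\q$,
provided that they become strongly asymptotically unitarily equivalent over
$M_\p\otimes M_\q$. For algebras whose UHF-stabilizations have tracial rank
zero, Lin \cite[Theorem 3.4]{L4} arranged this by correcting the first
isomorphism with an automorphism of $B\otimes M_\p$, and so obtained the
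classification theorem \cite[Theorem 3.5]{L4}. Both theorems carry a
restriction on the torsion in $K$-theory. Lin and Niu \cite{LN} removed it by
realizing $KK$-classes and rotation maps by homomorphisms. These proofs rest on
the asymptotic uniqueness theorem of \cite{L2} and on Winter's intertwining
along an inductive system for $\cZ$. The classification is now also a special
case of the general theorem in \cite{CGSTW}, whose long proof goes through the
$KK$-theory of the trace-kernel extension.

The purpose of this note is to prove the two theorems of \cite{L4} directly,
without the restriction (Theorems \ref{T1} and \ref{T2}). As in \cite{L4} and
\cite{LN}, we take the classification in tracial rank zero as known. There are
two simplifications. First, all the $K$-theory is done in $B\otimes Q$, where it
is linear algebra over $\Q$. The correcting automorphism only has to cancel the
\emph{traces} of certain Bott elements. Unitaries which do this can be moved
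from $B\otimes Q$ into $B\otimes M_\p$ by an almost unital embedding of a matrix
algebra into $M_\p$, so the $K$-theory of $B\otimes M_\p$ does not enter.
Second, Winter's intertwining is replaced by one explicit unitary on the square
(Lemma \ref{Lsquare}).

Several ideas are borrowed. Correcting a sequence of unitaries by unitaries with
prescribed Bott elements, joining consecutive terms by the homotopy lemma of
\cite{BEEK}, and building automorphisms as infinite products is the method of
Kishimoto and Kumjian \cite{KK}, also followed in \cite{L2,LN}. Lemmas
\ref{Lpath} and \ref{Lreal} are sequential forms of steps in that method. The
alternation in Lemma \ref{Lprod} is modelled on the open mapping theorem for
topological groups (compare \cite{Br}). The statement of Lemma \ref{Lsquare} is
Winter's, and paths from the identity to the flip are a familiar tool in this
setting (see, for example, \cite{S}).

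\section{Some notation}

\begin{NN}
We write $\Ad u(a)=uau^*$. For a separable \CA\ $D$, the group
$\mathrm{Aut}(D)$ with the point-norm topology is a completely metrizable
topological group. A sequence of unitaries $(w_n)$ is \emph{central} if
$\Ad w_n\to\id$. \emph{Eventually} means for all large $n$, where the threshold
may depend on the other indices. For $g\in K_0(D)$, the function
$\tau\mapsto\tau(g)$ in $\Aff(T(D))$ is denoted by $\hat g$.

Approximate unitary equivalence is written $\approx_u$. Homomorphisms $\sigma$
and $\rho$ are \emph{strongly asymptotically unitarily equivalent} if
$\Ad u_t\circ\sigma\to\rho$ pointwise as $t\to1$, for a continuous path of
unitaries $(u_t)_{t\in[0,1)}$ with $u_0=1$. The UHF-algebra of a supernatural
number $\p$ is $M_\p$, the universal one is $Q$, and $\p$ is of infinite type if
$\p^2=\p\ne1$.
\end{NN}

\begin{df}\label{Dbott}
Let $E$ be a unital \CA, let $w\in U(E)$ act diagonally on matrices, and let
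$y\in M_k(E)$ be a projection or a unitary, representing a class in $K_0(E)$ or
$K_1(E)$ respectively. If $\|[w,y]\|$ is less than a universal constant
$\delta_0$, there is a \emph{Bott element} $\langle w,y\rangle$ of the opposite
degree. For a projection it is $[ywy+1-y]\in K_1(E)$. For a unitary it is the
element $[\chi_{(1/2,\infty)}(e)]-[1_k]\in K_0(E)$ of \cite{EL}. Here
$e=e(w,y)$ is a self-adjoint $2\times2$ matrix over $M_k(E)$ whose diagonal
entries add up to $1_k$, and $\|e^2-e\|\to0$ as $\|[w,y]\|\to0$. In particular,
for a fixed unitary $y$,
\begin{equation}\label{small}
\sup_{\tau\in T(E)}|\tau(\langle w,y\rangle)|\to0
\quad\text{as}\quad\|[w,y]\|\to0 .
\end{equation}
Bott elements are constant along paths of such pairs, natural for homomorphisms
and additive over direct sums. They vanish if $w=1$ or if $y$ is a scalar
unitary. For large $N$ and $\omega=e^{2\pi i/N}$, the two cyclic shifts in $M_N$
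have Bott elements $1$ and $-1$ with $\mathrm{diag}(\omega,\dots,\omega^N)$
(see \cite{EL}). We put $\langle w,y\rangle=0$ when $\|[w,y]\|\ge\delta_0$.

If $(w_n)$ asymptotically commutes with a unital subalgebra $C\subset E$, these
properties give homomorphisms
\begin{equation}\label{hom}
K_i(C)\to\prod_nK_{1-i}(E)\Big/\bigoplus_nK_{1-i}(E),
\qquad [y]\mapsto(\langle w_n,y\rangle)_n .
\end{equation}
They add when two such sequences are multiplied, by the usual rotation from
$w_n\oplus w_n'$ to $w_nw_n'\oplus1$.
\end{df}

Besides standard facts, we use the following three results.

\begin{thm}[\cite{L1}, with \cite{E,EG}]\label{Tclass}
Consider unital separable simple amenable infinite dimensional \CA s of tracial
rank zero which satisfy the UCT. Every isomorphism between the invariants
$(K_0,K_{0+},[1],K_1)$ of two such algebras is induced by an isomorphism. If
such an algebra has torsion free $K$-theory, then it is an $A\T$-algebra of real
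rank zero, and its automorphisms which act trivially on $K_*$ are approximately
inner.
\end{thm}

\begin{thm}[\cite{BEEK}; see \cite{KK,L3} for this form]\label{TBEEK}
Let $E$ be a unital separable simple \CA\ of real rank zero and stable rank one,
and let $\ep>0$. There is $\delta>0$ such that, if $w,z\in U(E)$ satisfy
$\mathrm{sp}(z)=\T$, $\|[w,z]\|<\delta$, $[w]=0$ and $\langle w,z\rangle=0$,
then there is a path of unitaries $w(t)$ from $1$ to $w$ with
$\|[w(t),z]\|<\ep$ for all $t$.
\end{thm}

\begin{thm}[\cite{JS,R2}]\label{TZ}
One has $\cZ\otimes\cZ\cong\cZ$, and every unital endomorphism of $\cZ$ is
approximately inner. If $\p$ and $\q$ are relatively prime, then
\[
Z_{\p,\q}=\{x\in C([0,1],M_\p\otimes M_\q):
x(0)\in M_\p\otimes1,\ x(1)\in1\otimes M_\q\}
\]
embeds unitally into $\cZ$ {\rm(}see also \cite[3.4]{W}{\rm)}.
\end{thm}

\begin{NN}\label{setting}
In Lemmas \ref{Lpath}--\ref{Lprod}, $B$ is a unital separable \CA, and $\p,\q$
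are of infinite type with $M_\p\otimes M_\q\cong Q$. We put
\[
D=B\otimes M_\p\ \subset\ E=B\otimes M_\p\otimes M_\q
\]
and assume that $E$ is a simple $A\T$-algebra of real rank zero.

Recall (see \cite{R1}) that $E$ has stable rank one and that
$\Lambda=\{\hat g:g\in K_0(E)\}$ is dense in $\Aff(T(E))$. For a nonzero
projection $e\in E$ one has $K_*(eEe)=K_*(E)$ and $U(eEe)/U_0(eEe)=K_1(E)$, and
every $g\in K_0(E)$ with $0<\tau(g)<\tau(e)$ for all $\tau\in T(E)$ is the class
of a subprojection of $e$.

A \emph{circle subalgebra} is a unital subalgebra
$C\cong\bigoplus_iM_{k_i}(C(\T))$ of $E$. It is generated by matrix units
$e^i_{rs}$ and unitaries $z_i\in e_iEe_i$ with spectrum $\T$, where
$e_i=e^i_{11}$. The classes $[e_i]$ and $[z_i]$ generate $K_*(C)$. The unitaries
of $E$ which commute with the matrix units are those of the form
\begin{equation}\label{amp}
x=\sum_{i,r}e^i_{r1}x^{(i)}e^i_{1r},\qquad x^{(i)}\in U(e_iEe_i),
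\end{equation}
and for these $\langle x,e_i\rangle=[x^{(i)}]$ and
$\langle x,z_i+1-e_i\rangle=\langle x^{(i)},z_i\rangle$.

Every finite subset of $E$ is arbitrarily close to a circle subalgebra. The
$A\T$ structure gives this, except that some $z_i$ may have a gap in its
spectrum. By real rank zero, such a $z_i$ is close to a unitary with finite
spectrum. So its block may be replaced by matrix algebras, to each of which we
adjoin a unitary with spectrum $\T$ in its first corner.

Finally, $K_*(E)=K_*(B)\otimes\Q$. Fix a finite or infinite sequence
$y_1,y_2,\dots$ of projections and unitaries in matrix algebras \emph{over $B$}
whose classes form a $\Q$-basis of $K_0(E)\oplus K_1(E)$, with $y_1$ the
projection $1$. Let $J$ be the set of indices of the unitaries, and let
$J_m=\{j\in J:j\le m\}$. For $w\in U(E)$ put
\[
b_j(w)=\langle w,y_j\rangle .
\]
Thus $b_1(w)=[w]\in K_1(E)$, and $\hat b_j(w)\in\Lambda$ for $j\in J$.
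\end{NN}

\section{The main results}

\begin{lem}\label{Lpath}
Let $(w_n)$ be a central sequence in $U(E)$ such that, for each $j$,
$b_j(w_n)=0$ eventually. Then for large $n$ there are paths of unitaries
$w_n(t)$ from $1$ to $w_n$ such that $\sup_t\|[w_n(t),a]\|\to0$ for all
$a\in E$.
\end{lem}

\begin{proof}
The homomorphisms (\ref{hom}) on $K_*(E)$ vanish on a $\Q$-basis, so they are
zero. By a diagonal argument it suffices to find paths which work for all $a$ in
one circle subalgebra. After a perturbation which tends to zero, $w_n$ commutes
with its matrix units and has the form (\ref{amp}). Then
$\|[w_n^{(i)},z_i]\|\to0$, and eventually $[w_n^{(i)}]=0$ and
$\langle w_n^{(i)},z_i\rangle=0$. Apply Theorem \ref{TBEEK} in each $e_iEe_i$
and insert the resulting paths into (\ref{amp}).
\end{proof}

\begin{lem}\label{Lreal}
Let $s_{n,j}\in K_*(E)$ have degree opposite to that of $y_j$, and suppose that
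$\lim_n\|\hat s_{n,j}\|=0$ for each $j\in J$. Then there is a central sequence
$(x_n)$ in $U(E)$ such that, for each $j$, $b_j(x_n)=s_{n,j}$ eventually.
\end{lem}

\begin{proof}
First let $e\in E$ be a nonzero projection, let $z\in U(eEe)$ have spectrum
$\T$, and let $\ep>0$. We claim that there is $\delta>0$ such that, for all
$g_1\in K_1(E)$ and $g_0\in K_0(E)$ with $\|\hat g_0\|<\delta$, some
$x\in U(eEe)$ satisfies
\[
\|[x,z]\|<\ep,\qquad [x]=g_1,\qquad\langle x,z\rangle=g_0 .
\]
Take $N$ large and $\omega=e^{2\pi i/N}$. Choose disjoint short open arcs, two
near each $\omega^r$ and one more near $1$. The hereditary subalgebra of $eEe$
which $z$ associates with each arc contains a nonzero projection. Hence, after
an arbitrarily small perturbation,
\[
z=z'+q+\sum_{r=1}^N\omega^r(q_r^++q_r^-),
\]
where $q$ and the $q_r^\pm$ are mutually orthogonal nonzero projections and $z'$
is a unitary in the complementary corner. Choose a rational $\delta>0$ with
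$2\delta<\tau(q_r^\pm)$ for all $r$ and $\tau$. Given $g_0$, take subprojections
of the $q_r^+$ of class $\delta[1]+g_0$ and subprojections of the $q_r^-$ of
class $\delta[1]$. They are the diagonal matrix units of two orthogonal copies
of $M_N$. Let $x$ be the cyclic shift with Bott element $1$ in the first copy,
the opposite shift in the second, a unitary of class $g_1$ in $qEq$, and the
identity on the rest of $e$. Then $\|[x,z]\|\le|\omega-1|$, $[x]=g_1$ and
$\langle x,z\rangle=g_0$. This proves the claim.

Let $h_n$ be the $\Q$-linear map on $K_*(E)$ with $h_n[y_j]=s_{n,j}$. Then
$\|\widehat{h_ng}\|\to0$ for each $g\in K_1(E)$. Let $C$ be a circle
subalgebra. Apply the claim to each $z_i$, with $g_1=h_n[e_i]$, $g_0=h_n[z_i]$
and $\ep$ tending slowly to zero, and use (\ref{amp}). We get unitaries $x_n$
which asymptotically commute with $C$ and for which (\ref{hom}) is
$[y]\mapsto(h_n[y])_n$ on the generators of $K_*(C)$, hence on all of it.

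Given a finite set $F\subset E$, $\ep>0$ and $m$, choose $C$ so that it nearly
contains $F$ and so that $y_1,\dots,y_m$ are close to projections and unitaries
over $C$. Then, for all large $n$, we have $\|[x_n,a]\|<\ep$ for $a\in F$ and
$b_j(x_n)=s_{n,j}$ for $j\le m$. A diagonal argument finishes the proof.
\end{proof}

The next lemma passes from $E$ to $D$. Since it keeps track only of traces, it
needs no hypothesis on $K_*(D)$.

\begin{lem}\label{Ldesc}
For every neighborhood $\mathcal N$ of $\id$ in $\mathrm{Aut}(D)$ and every $m$
there is $\delta>0$ with the following property. If $f_j\in\Aff(T(E))$ and
$\|f_j\|<\delta$ for $j\in J_m$, and if $\eta>0$, then there is $v\in U(D)$ with
\[
\Ad v\in\mathcal N\quad\text{and}\quad\|\hat b_j(v)-f_j\|<\eta\quad(j\in J_m).
\]
\end{lem}

\begin{proof}
Choose a factorization $M_\p=M_k\otimes R$, a finite set $F\subset B\otimes M_k$
and $\ep>0$ such that the condition
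\begin{equation}\label{comm}
\|[x,a]\|<\ep\qquad(a\in F)
\end{equation}
implies $\|[x,y_j]\|<\delta_0$ ($j\in J_m$) for $x\in U(E)$, and implies
$\Ad x\in\mathcal N$ for $x\in U(D)$. There is $\delta>0$ such that, whenever
$g_j\in K_0(E)$ and $\|\hat g_j\|<\delta$ for $j\in J_m$, some $x\in U(E)$
satisfies (\ref{comm}) and $b_j(x)=g_j$ for $j\in J_m$. Otherwise the
counterexamples for $\delta=1/n$, completed by zeros, would contradict Lemma
\ref{Lreal}.

As $\Lambda$ is dense, we can choose such $g_j$ with $\|\hat g_j-f_j\|<\eta$.
After a small perturbation, the corresponding $x$ lies in
$B\otimes M_k\otimes M_l$ for a unital matrix subalgebra
$M_l\subset R\otimes M_\q$. Since $R$ contains arbitrarily large unital matrix
algebras, there is an embedding $M_l\to R$ whose unit has trace $\lambda$ as
close to $1$ as we wish. Tensoring with the identity gives
$\kappa:B\otimes M_k\otimes M_l\to D$, and $\tau\circ\kappa=\lambda\tau$ for
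every $\tau\in T(E)$. Put
\[
v=\kappa(x)+1-\kappa(1).
\]
For $a\in B\otimes M_k$ we have $[v,a]=\kappa([x,a])$, so $v$ satisfies
(\ref{comm}). Since $y_j$ has entries in $B$, the pair $(v,y_j)$ is the direct
sum of $(\kappa(x),\kappa(y_j))$ and a pair whose first unitary is the identity.
Hence $\hat b_j(v)=\lambda\hat g_j$, which is within $\eta$ of $f_j$ when
$\lambda$ is close to $1$.
\end{proof}

\begin{lem}\label{Lprod}
Let $f_j\in\Aff(T(E))$, $j\in J$, be arbitrary. There are $V_n\in U(D)$ with
$V_0=1$ such that $\Ad V_n$ converges in $\mathrm{Aut}(D)$ and, for each
$j\in J$, the series $\sum_n\hat b_j(V_{n-1}^*V_n)$ converges to an element of
$f_j+\Lambda$.
\end{lem}

\begin{proof}
We build two products in alternation, so that the accuracy needed at the next
step is always known in advance. Fix a complete compatible metric $d$ on
$\mathrm{Aut}(D)$ and put $X_{-1}=X_0=1$. As soon as $X_{n-2}\in U(D)$ is
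defined, let $\delta_n<1/n$ be given by Lemma \ref{Ldesc} for $m=n$ and
\[
\mathcal N_n=\{\beta: d(\Ad X_{n-2}\circ\beta,\ \Ad X_{n-2})<2^{-n}\}.
\]
At step $n\ge1$ we are given the $X_i$ for $i<n$, hence both $\delta_n$ and
$\delta_{n+1}$, and functions $f_{n,j}$ ($j\in J_{n-1}$) of norm less than
$\delta_n$. If $n\in J$, choose also $f_{n,n}\in f_n+\Lambda$ of norm less than
$\delta_n$. Lemma \ref{Ldesc} gives $x_n\in U(D)$ with $\Ad x_n\in\mathcal N_n$
such that the functions
\[
f_{n+1,j}=f_{n,j}-\hat b_j(x_n)\qquad(j\in J_n)
\]
have norm less than $\delta_{n+1}$. Put $X_n=X_{n-2}x_n$ and continue.

By construction, $\sum_{n\ge j}\hat b_j(x_n)=f_{j,j}\in f_j+\Lambda$. Also
$\Ad X_{2n}$ and $\Ad X_{2n+1}$ converge to automorphisms $\alpha_0$ and
$\alpha_1$, so $(x_n)$ is central. Let $V_n=X_nX_{n-1}$ for even $n$ and
$V_n=X_{n-1}X_n$ for odd $n$. Then $\Ad V_n\to\alpha_0\circ\alpha_1$. For odd
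$n$ we have $V_{n-1}^*V_n=x_n$. For even $n$ we have
$V_{n-1}^*V_n=X_{n-1}^*x_nX_{n-1}$, and eventually
\[
b_j(V_{n-1}^*V_n)=\langle x_n,X_{n-1}y_jX_{n-1}^*\rangle
=\langle x_n,\alpha_1(y_j)\rangle=b_j(x_n),
\]
because $[\alpha_1(y_j)]=[y_j]$. So the series in the statement differs from
$\sum_{n\ge j}\hat b_j(x_n)$ by finitely many elements of $\Lambda$.
\end{proof}

\begin{thm}\label{T1}
Let $A$ and $B$ be unital separable simple amenable \CA s which satisfy the UCT.
Let $\p,\q$ be of infinite type with $M_\p\otimes M_\q\cong Q$, and suppose that
$B\otimes M_\p$ has tracial rank zero. Let
$\sigma_\p:A\otimes M_\p\to B\otimes M_\p$ and
$\rho_\q:A\otimes M_\q\to B\otimes M_\q$ be isomorphisms such that
$\sigma=\sigma_\p\otimes\id_{M_\q}$ and $\rho=\rho_\q\otimes\id_{M_\p}$ agree on
$K_*(A\otimes Q)$, as they do if $[\sigma]=[\rho]$ in
$KK(A\otimes Q,B\otimes Q)$.

Then there is an approximately inner automorphism $\alpha$ of $B\otimes M_\p$
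such that $(\alpha\circ\sigma_\p)\otimes\id_{M_\q}$ and $\rho$ are strongly
asymptotically unitarily equivalent. In particular,
$[\alpha\circ\sigma_\p]=[\sigma_\p]$ in $KL(A\otimes M_\p,B\otimes M_\p)$.
\end{thm}

\begin{proof}
The algebra $E=B\otimes Q$ has tracial rank zero and torsion free $K$-theory. By
Theorem \ref{Tclass} we are in the setting of \ref{setting}, and
$\gamma=\rho\circ\sigma^{-1}=\lim\Ad W_n$ for some $W_n\in U(E)$ with $W_0=1$.
Put $w_n=W_{n-1}^*W_n$. Since $\|[W_m^*W_n,y_j]\|\to0$ as $m,n\to\infty$, by
(\ref{small}) we may pass to a subsequence of $(W_n)$ for which all the series
\[
f_j=\sum_n\hat b_j(w_n)\qquad(j\in J)
\]
converge. Take $V_n$ from Lemma \ref{Lprod}, and put $v_n=V_{n-1}^*V_n$ and
$\alpha=\lim\Ad V_n\in\mathrm{Aut}(D)$. Both $(w_n)$ and $(v_n)$ are central in
$E$.

Consider the elements
\[
s_{n,j}=c_j+\sum_{m=1}^n\big(b_j(w_m)-b_j(v_m)\big).
\]
For $j\in J$, Lemma \ref{Lprod} lets us choose $c_j\in K_0(E)$ so that
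$\|\hat s_{n,j}\|\to0$. For $j\notin J$ take $c_j=0$. Let $(x_n)$ be given by
Lemma \ref{Lreal}, and put
\[
u_n=W_nx_n^*V_n^*,\qquad d_n=x_{n-1}w_nx_n^*v_n^* .
\]
The sequence $(d_n)$ is central and, for each $j$, eventually
\[
b_j(d_n)=s_{n-1,j}+b_j(w_n)-s_{n,j}-b_j(v_n)=0 .
\]
Let $d_n(t)$ be the paths of Lemma \ref{Lpath}. For large $n$, the path
\[
u_n(t)=W_{n-1}\,x_{n-1}^*\,d_n(t)\,V_{n-1}^*
\]
runs from $u_{n-1}$ to $u_n$, and
$\Ad u_n(t)\to\gamma\circ(\alpha\otimes\id_{M_\q})^{-1}$ pointwise, uniformly
in $t$. Moreover, eventually $[x_n]=s_{n,1}=[W_n]-[V_n]$, so $u_n\in U_0(E)$.
Join $1$ to one such $u_n$ and then follow the subsequent paths. This gives a
path $(u_t)_{t\in[0,1)}$ starting at $1$ with
$\Ad u_t\circ(\alpha\otimes\id_{M_\q})\circ\sigma\to\gamma\circ\sigma=\rho$.
The last assertion holds because approximately unitarily equivalent maps have
the same $KL$-class.
\end{proof}

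\begin{lem}[compare Section 4 of \cite{W}]\label{Lsquare}
Let $A$ and $B$ be unital separable \CA s and let $\p,\q$ be relatively prime.
Let $\sigma_\p:A\otimes M_\p\to B\otimes M_\p$ and
$\rho_\q:A\otimes M_\q\to B\otimes M_\q$ be isomorphisms such that
$\sigma=\sigma_\p\otimes\id_{M_\q}$ and $\rho=\rho_\q\otimes\id_{M_\p}$ are
strongly asymptotically unitarily equivalent. Then
$A\otimes\cZ\cong B\otimes\cZ$.
\end{lem}

\begin{proof}
Put $Y=Z_{\p,\q}$ and let $(u_t)$ implement the equivalence. The maps
$\Phi_t=\Ad u_t\circ\sigma$ ($t<1$) and $\Phi_1=\rho$ define, fiberwise, an
isomorphism $\Phi:A\otimes Y\to B\otimes Y$. Its inverse has the same form, with
the path $\sigma^{-1}(u_t^*)$. Let $\phi=\Phi|_A$ and $\psi=\Phi^{-1}|_B$. Let
$\phi_1,\phi_2:A\to B\otimes Y\otimes Y$ be the copies of $\phi$ which use the
first and the second factor $Y$. We claim that $\phi_1\approx_u\phi_2$.

Mark the second copy of $M_\p\otimes M_\q$ by primes. Then $B\otimes Y\otimes Y$
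consists of the continuous functions of $(s,t)\in[0,1]^2$ with values in
$B\otimes M_\p\otimes M_\q\otimes M_\p'\otimes M_\q'$ which omit the factor
$M_\q$ at $s=0$, $M_\p$ at $s=1$, $M_\q'$ at $t=0$ and $M_\p'$ at $t=1$. (An
element \emph{omits} a factor if it lies in the tensor product of the others.)
We have $\phi_1(a)(s,t)=\Phi_s(a)$ and $\phi_2(a)(s,t)=\Phi_t(a)'$.

Fix a finite set $F\subset A$ and $\ep>0$. Stop the path $(u_t)$ at a time near
$1$ and perturb it. We obtain unital matrix subalgebras $M_k\subset M_\p$,
$M_l\subset M_\q$ and a path of unitaries $(v_t)_{t\in[0,1]}$ in
$B\otimes M_k\otimes M_l$, with $v_0=1$, such that
\[
\|v_t\sigma(a)v_t^*-\Phi_t(a)\|<\ep,\qquad
\mathrm{dist}(\sigma(a),B\otimes M_k)<\ep\qquad(a\in F,\ t\in[0,1]).
\]
Let $f_r\in M_k\otimes M_k'$ and $g_r\in M_l\otimes M_l'$, $r\in[0,1]$, be
unitary paths from $1$ to the flips $f=f_1$ and $g=g_1$. Put
\[
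G_r=g_r^*,\qquad H_r=v_1^*f_r^*v_1 .
\]
For $a\in F$, the unitary $G_r$ commutes with $\sigma(a)\in B\otimes M_\p$.
Since $f_r$ commutes with $\rho(a)\in B\otimes M_\q$, we also have
$\|[H_r,\sigma(a)]\|<2\ep$. With $\xi=\max(0,2s-1,2t-1)$ and
$\eta=\max(0,1-2s,1-2t)$, define
\[
U(s,t)=fg\,v_t\,c(s,t)\,v_s^*,\qquad
c(s,t)=\begin{cases}H_\xi G_\eta&\text{if }s\le t,\\
G_\eta H_\xi&\text{if }s\ge t.\end{cases}
\]
On the diagonal $\xi=0$ or $\eta=0$, so $U$ is well defined and continuous. Its
values lie in $B\otimes M_k\otimes M_l\otimes M_k'\otimes M_l'$, where $\Ad f$
and $\Ad g$ exchange the corresponding factors. On the four edges,
\begin{align*}
U(0,t)&=f\cdot g(v_tH_\xi)g^* &&\text{omits }M_\q,&
U(s,0)&=fH_\xi v_s^* &&\text{omits }M_\q',\\
U(1,t)&=f(gv_tG_\eta v_1^*)f^* &&\text{omits }M_\p,&
U(s,1)&=gv_1G_\eta v_s^* &&\text{omits }M_\p'.
\end{align*}
So $U$ is a unitary in $B\otimes Y\otimes Y$. For $a\in F$, writing
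$\approx_\ep$ for distance at most $\ep$,
\[
\Ad U(s,t)(\Phi_s(a))\approx_{\ep}\Ad(fgv_tc(s,t))(\sigma(a))
\approx_{2\ep}\Ad(fg)(v_t\sigma(a)v_t^*)\approx_{3\ep}\Phi_t(a)' .
\]
This proves the claim.

Applying $\Phi^{-1}\otimes\id_Y$ to the claim, and then using symmetry, we get
\[
(\psi\otimes\id)\circ\phi\approx_u\id_A\otimes1\otimes1,\qquad
(\phi\otimes\id)\circ\psi\approx_u\id_B\otimes1\otimes1 .
\]
By Theorem \ref{TZ} we may regard $Y$ as a unital subalgebra of $\cZ$ and choose
an isomorphism $\mu:\cZ\otimes\cZ\to\cZ$. Define
$\bar\phi=(\id_B\otimes\mu)\circ(\phi\otimes\id_\cZ):A\otimes\cZ\to B\otimes\cZ$,
and define $\bar\psi$ likewise. Then
$\bar\psi\circ\bar\phi\approx_u\id_A\otimes\theta$, where
$\theta(z)=\mu(1\otimes\mu(1\otimes z))$. As $\theta$ is approximately inner,
$\bar\psi\circ\bar\phi\approx_u\id$, and similarly
$\bar\phi\circ\bar\psi\approx_u\id$. Unital separable \CA s admitting such a
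pair of maps are isomorphic, by Elliott's intertwining argument
\cite[Corollary 2.3.4]{R1}.
\end{proof}

\begin{thm}\label{T2}
Let $A$ and $B$ be unital separable simple amenable \CA s which satisfy the UCT,
and whose tensor products with every UHF-algebra have tracial rank zero. If
\[
(K_0(A),K_0(A)_+,[1_A],K_1(A))\cong(K_0(B),K_0(B)_+,[1_B],K_1(B)),
\]
then $A\otimes\cZ\cong B\otimes\cZ$.
\end{thm}

\begin{proof}
Let $\Gamma$ be the given isomorphism, $\p=2^\infty$ and
$\q=3^\infty5^\infty7^\infty\cdots$. Since ordered $K$-theory respects inductive
limits, $\Gamma$ induces isomorphisms of the invariants after tensoring with
$M_\p$ and with $M_\q$. Theorem \ref{Tclass} lifts these to isomorphisms
$\sigma_\p$ and $\rho_\q$. Both $\sigma_\p\otimes\id_{M_\q}$ and
$\rho_\q\otimes\id_{M_\p}$ induce $\Gamma\otimes\id_\Q$. Take $\alpha$ from
Theorem \ref{T1} and apply Lemma \ref{Lsquare} to $\alpha\circ\sigma_\p$ and
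$\rho_\q$.
\end{proof}

\begin{cor}
Let $A$ and $B$ be unital separable simple $\cZ$-absorbing \CA s with locally
finite decomposition rank which satisfy the UCT and whose projections separate
traces. If their Elliott invariants are isomorphic, then $A\cong B$.
\end{cor}

\begin{proof}
The algebras are amenable. Their tensor products with any UHF-algebra have real
rank zero by \cite{BKR}, hence tracial rank zero by \cite[Theorem 2.1]{W1}. So
Theorem \ref{T2} applies.
\end{proof}

\end{document}
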